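# A short proof of the multiplicity theorem for Stokes waves in finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aghayev, Byrnes and Pelinovsky proved that the zero eigenvalue in the co-periodic stability problem for a finite-depth Stokes wave has algebraic multiplicity four exactly when the momentum is not stationary along the family of waves. We give a proof that constructs no generalized eigenvector. Two symmetries make two columns of the spectral pencil divisible by $\lambda$, and two conservation laws do the same for two rows. After these four divisions, what remains at $\lambda=0$ is the linearized travelling-wave problem at fixed momentum. The argument also removes one hypothesis and covers critical points of the wave speed.

## 1. Known results and what is new

Saffman [11] explained why deep-water Stokes waves exchange co-periodic stability at extrema of the energy. Zufiria and Saffman [13] extended his argument to finite depth, and Kataoka [9] obtained the criterion at fixed mean surface height. The shortest version of Saffman's argument that I know is due to Sato and Yamada [12]. It uses the characteristic polynomial of an infinite matrix, and it assumes canonical variables and a one-dimensional kernel. In the problem below the kernel has dimension at least two.

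Dyachenko and Pelinovsky [7] gave a rigorous proof in infinite depth, and critical points of the speed in infinite depth are treated in [6]. For the finite-depth problem in conformal variables, which also appears in the numerical study [4], the only proof I know is that of Aghayev, Byrnes and Pelinovsky [1, Theorem 4.3 and Corollary 4.4].

The proofs in [1, 7, 11, 12] differentiate a family of waves to build generalized eigenvectors, and then test solvability conditions. In finite depth this is laborious. The proof in [1] uses a two-parameter family, five derivative identities, and four successive linear systems, each coupled to two scalar constraints.

We replace that procedure by one factorization, formula (8) below. Its inputs are two symmetries and two conservation laws. It needs no Hamiltonian structure, no determination of the adjoint kernel, and no family of waves. It gives two results.

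* Theorem 1 is a multiplicity criterion for every smooth Stokes wave, with no nondegeneracy assumption.
* Theorem 2 contains the theorem and corollary of [1], with one of their three hypotheses removed. It also settles the case of stationary wave speed.

No result of [1] is used. Extracting powers of $\lambda$ from rows and columns is familiar from Evans-function computations for differential equations [2, 10]. Here it is done directly on the nonlocal operator pencil. Using evenness of the multiplicity to gain the last unit is an idea from [12].

## 2. The problem and the theorems

### Waves

Functions are $2\pi$-periodic in $u$, and a prime denotes $\partial_u$. We write $\langle f,g\rangle=\int_0^{2\pi}fg\,du$, and $\bar f$ for the mean of $f$. Fix the physical depth $h_0>0$. A profile $\eta$ has conformal depth $h=h_0+\bar\eta>0$.

Let $C$, $K$, $G$ be the Fourier multipliers with symbols
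$$-i\coth nh,\qquad n\coth nh,\qquad n\tanh nh,$$
all equal to zero at $n=0$. In [1] they are called $T_h^{-1}$, $K_h$ and $-T_h\partial_u$. A dot denotes $\partial_h$. The operators $C$ and $\dot C$ are skew-symmetric, and
$$K=C\partial_u,\qquad GC=-\partial_u,\qquad \ker G=\{\text{constants}\}.$$
Put
$$N=\langle\eta,K\eta\rangle=-\langle\eta',C\eta\rangle,\qquad \kappa=\langle\eta,\dot K\eta\rangle=-\langle\eta',\dot C\eta\rangle .$$
The mass is $M=2\pi\bar\eta+N$, and the momentum at speed $c$ is $\mathcal P=cN$.

A *Stokes wave* is a real triple $(\eta,B,c)$, with $\eta$ smooth and nonconstant, $c>0$ and $\mu:=c^2-2B>0$, such that
$$
\begin{aligned}
S&:=\mu K\eta-\eta-\eta K\eta-\tfrac12K(\eta^2)=0,\\
I&:=\tfrac12\langle\mu\eta-\eta^2,\dot K\eta\rangle-2\pi B=0 .
\end{aligned}\tag{1}
$$
These are Babenko's equation and the constraint on the Bernoulli constant $B$. Our $\mu$ is the $\gamma^2$ of [1].

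**Convention.** We substitute $h=h_0+\bar\eta$ and $\mu=c^2-2B$ before taking differentials. Thus $S,I,N,M,\mathcal P$ are smooth functions of $(\eta,B,c)$ on an open subset of $H^1\times\mathbb R^2$. Their differentials at the wave, in a possibly complex direction $(v,b,s)$, are
$$
\begin{aligned}
dS&=Lv+\bar v\,\dot S+2(cs-b)K\eta,\\
dI&=\langle v,\dot S\rangle+\tfrac12\bar v\,\langle\mu\eta-\eta^2,\ddot K\eta\rangle+(cs-b)\kappa-2\pi b,\\
dN&=2\langle K\eta,v\rangle+\kappa\bar v,\qquad dM=2\pi\bar v+dN,\qquad d\mathcal P=c\,dN+sN,
\end{aligned}\tag{2}
$$
where
$$Lv=\mu Kv-(1+K\eta)v-\eta Kv-K(\eta v),\qquad \dot S=\mu\dot K\eta-\eta\dot K\eta-\tfrac12\dot K(\eta^2).$$

### The spectral problem

Let $X=H^1\times H^1\times\mathbb C$ and $Y=L^2\times L^2\times\mathbb C$. The spectral problem of [1, §4.3], including its integral constraint, is
$$T(\lambda)x:=(T_0-\lambda T_1)x=0,\qquad x=(w,v,b)\in X,$$
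where $T_0,T_1:X\to Y$ are given by
$$
T_0x=\begin{pmatrix}Gw\\ dS(v,b,0)\\ dI(v,b,0)\end{pmatrix},\qquad
T_1x=\begin{pmatrix}(1+K\eta)v-\eta'(Cv+\bar v\,\dot C\eta)\\ (1+K\eta)w+C(\eta'w)+2c\,Cv+c\bar v\,\dot C\eta\\ -\langle\eta'w+cv,\dot C\eta\rangle\end{pmatrix}.\tag{3}
$$
The geometric multiplicity of $\lambda=0$ is $m_g=\dim\ker T_0$. As in [1], the algebraic multiplicity $m_a$ is the total size of the Jordan blocks, formed from chains $T_0x_1=0$, $T_0x_{j+1}=T_1x_j$. We allow the value $\infty$.

### Results

Let $V$ be the space of infinitesimal deformations of the wave, modulo translation:
$$V=\{(v,b,s)\in H^1\times\mathbb C^2:\ dS=dI=0\}\,/\,\mathbb C(\eta',0,0).$$
The functionals $dc=s$ and $d\mathcal P$ are well defined on $V$.

**Theorem 1.** *For every Stokes wave:*

(a) *$m_g=2+\dim\ker(dc|_V)$.*

(b) *$m_a\ge4$, with equality if and only if $d\mathcal P|_V$ is injective.*

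(c) *If $\eta$ is even, then $m_a$ is even or infinite.*

The hypotheses of [1] are the following.

* **(H1)** $\ker L=\mathbb C\eta'$.
* **(H2)** $\overline{\partial_h\eta}\ne1$. Here $\partial_h\eta$ is the derivative of the profile at fixed $\mu$, that is, a solution of $L\,\partial_h\eta=-\dot S$.
* **(H3)** $\kappa\ne-2\pi$.

We do not need (H3).

**Theorem 2.** *Assume (H1) and (H2). After fixing the phase, the nearby solutions of (1) with the same $h_0$ form a smooth curve parametrized by $\mu$. Denote derivatives along it by the subscript $\mu$.*

(i) *If $c_\mu\ne0$, then $d\mathcal P/dc=N-2\pi c\,dh/dc$, and*
$$m_g=2,\qquad m_a=4\iff \frac{d\mathcal P}{dc}\ne0 .$$
*If moreover $\eta$ is even and $d\mathcal P/dc=0$, then $m_a\ge6$.*

(ii) *If $c_\mu=0$, then $dh/dc$ does not exist, $m_g=3$ and $m_a=4$.*

Theorem 4.3 and Corollary 4.4 of [1] treat $c$ as a local parameter and are stated in terms of $dh/dc$. They are therefore part (i). Part (ii) describes the remaining case, where that derivative is undefined.

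## 3. Two standard facts

Both facts are proved in the Appendix, so that the paper is self-contained.

Call an operator polynomial $F(\lambda)$ between Banach spaces *admissible* if $F(0)$ is Fredholm of index zero. Let $m(F)$ be its algebraic multiplicity at $0$, so that $m_a=m(T)$. For square matrices, $m(F)$ is the order of vanishing of $\det F$, and the following rules are evident. The product rule for operators is classical [8].

**Fact A.** *For admissible polynomials:*

1. *$m(F)=0$ if and only if $F(0)$ is injective.*
2. *$m(F_1F_2)=m(F_1)+m(F_2)$.*
3. *Suppose $F(-\lambda)\rho=\rho F(\lambda)$ for bounded involutions $\rho$ of the source and target, and $F(0)$ has index zero between their $(-1)$-eigenspaces. Then $m(F)$ is even or infinite.*

The second fact is the ellipticity of the linearized Babenko equation. It also underlies the use of the Fredholm alternative in [1].

**Fact B.** *The function $a=\mu-2\eta$ has no zeros. The operators $L:H^1\to L^2$ and $T_0:X\to Y$ are compact perturbations of the isomorphisms $a(1+K)$ and $\operatorname{diag}(1+K,\ a(1+K),\ 1)$, respectively.*

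## 4. Proof of Theorem 1

**Step 1: two symmetries.** Let $E$ be the span of
$$e_1=(0,\eta',0),\qquad e_2=(1,0,0).$$
Translates of a wave are waves, and $G1=0$. Hence $T_0E=0$. By (3),
$$T_1e_1=(\eta',\ 2cK\eta,\ c\kappa)=(-GC\eta,\ \partial_cS,\ \partial_cI).$$
So for $x=(w,v,b)$ and $s\in\mathbb C$,
$$T_0x+sT_1e_1=\big(G(w-sC\eta),\ dS(v,b,s),\ dI(v,b,s)\big).\tag{4}$$
The first component vanishes exactly when $w=sC\eta+\text{const}$. Therefore $(x,s)\mapsto(v,b,s)$ gives an isomorphism
$$\{(x,s)\in (X/E)\times\mathbb C:\ T_0x+sT_1e_1=0\}\ \cong\ V.\tag{5}$$
Restricting to $s=0$ proves (a).

**Step 2: two conservation laws.** For every $(\eta,B,c)$, whether or not it is a wave,
$$\langle S,1\rangle=-M,\qquad \langle S,\eta'\rangle=0.\tag{6}$$
The first identity is immediate. The second follows from skew-symmetry of $C$, which gives $\langle C\eta',\eta'\rangle=0$ and $\langle C\eta',\eta\eta'\rangle+\langle C(\eta\eta'),\eta'\rangle=0$.

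Differentiating (6) at the wave, where $S=0$, gives $\langle dS,1\rangle=-dM$ and $\langle dS,\eta'\rangle=0$. Since also $\langle Gw,1\rangle=0$, the surjection
$$\ell:Y\to\mathbb C^2,\qquad \ell(y_1,y_2,y_3)=\big(\langle y_1,1\rangle,\ -\langle y_2,\eta'\rangle\big)$$
satisfies $\ell T_0=0$. Moving $C$ onto $\eta'$ in (3) gives
$$\ell T_1x=\big(dM(v),\ c\,dN(v)-\langle\eta',w\rangle\big).\tag{7}$$
These are the linearized mass and momentum. Both vanish on $E$, because $M$ and $N$ are translation invariant and $\langle\eta',1\rangle=0$.

**Step 3: divide by $\lambda$ four times.** Choose closed splittings $X=X_0\oplus E$ and $Y=\ker\ell\oplus\mathbb C^2$, with $\ell$ as the second coordinate on $Y$. The relations $T_0E=0$, $\ell T_0=0$ and $\ell T_1E=0$ say that, in block form,
$$
T(\lambda)=\begin{pmatrix}A_0-\lambda A_1&-\lambda U\\-\lambda W&0\end{pmatrix}
=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}
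\underbrace{\begin{pmatrix}A_0-\lambda A_1&-U\\-W&0\end{pmatrix}}_{R(\lambda)}
\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}.\tag{8}
$$
Here $A_0=T_0|_{X_0}$, $U=T_1|_E$, $W=\ell T_1|_{X_0}$, and $A_1$ is the remaining block of $T_1$.

Each outer factor has multiplicity $2$. The operator $R(0)-T_0$ has finite rank, so $R$ is admissible by Fact B. By Fact A,
$$m_a=4+m(R),$$
and $m_a=4$ if and only if $R(0)$ is injective.

**Step 4: the kernel of $R(0)$.** Let $x=(w,v,b)\in X_0$ and $e=se_1+\beta e_2$. Then $R(0)(x-e)=0$ means
$$T_0x+T_1e=0,\qquad dM(v)=0,\qquad c\,dN(v)-\langle\eta',w\rangle=0.\tag{9}$$
The second component of the first equation is
$$dS(v,b,s)+\beta(1+2K\eta)=0.$$
Integrating it gives $dM(v)=2\pi\beta$. So the second equation in (9) can be replaced by $\beta=0$.

The first equation is then the equation in (5). For its solutions $w=sC\eta+\text{const}$, so the third equation reads $c\,dN(v)+sN=0$, that is, $d\mathcal P=0$. Hence
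$$\ker R(0)\cong\ker(d\mathcal P|_V),$$
which proves (b).

**Step 5: reflection.** Let $\eta$ be even. On both $X$ and $Y$ put
$$\rho(w,v,b)=(-w(-u),\ v(-u),\ b).$$
Reflection in $u$ commutes with $K,\dot K,G$ and anticommutes with $C,\dot C,\partial_u$. So (3) gives $T_0\rho=\rho T_0$ and $T_1\rho=-\rho T_1$, that is, $T(-\lambda)\rho=\rho T(\lambda)$.

The diagonal isomorphism in Fact B also commutes with $\rho$. Hence $T_0$ has index zero on each eigenspace of $\rho$, and Fact A(3) gives (c). ∎

## 5. Proof of Theorem 2

It remains to identify $V$ with the tangent line to a curve of waves.

**The curve.** Regard $S$ as a function of $(\eta,\mu)$, still with $h=h_0+\bar\eta$. Its derivative in $\eta$ is
$$\tilde Lv=Lv+\bar v\,\dot S=L(v-\bar v\,\partial_h\eta).$$
If $\tilde Lv=0$, then $v-\bar v\,\partial_h\eta\in\mathbb C\eta'$ by (H1). Taking means and using (H2) gives $\bar v=0$. So $\ker\tilde L=\mathbb C\eta'$.

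The operator $\tilde L$ has index zero by Fact B, and its range is orthogonal to $\eta'$ by Step 2. Hence $(v,\varepsilon)\mapsto\tilde Lv+\varepsilon\eta'$, restricted to $v\perp\eta'$, is an isomorphism onto $L^2$.

The implicit function theorem now gives a locally unique solution $(\tilde\eta,\varepsilon)$ of
$$S(\tilde\eta,\tilde\mu)+\varepsilon\eta'=0,\qquad \tilde\eta\perp\eta',$$
depending smoothly on $\tilde\mu$ near $\mu$. Pairing with $\tilde\eta'$ and using (6) shows that $\varepsilon=0$. The equations $I=0$ and $c^2=\mu+2B$ then give $B$ and $c$ explicitly.

**Its tangent spans $V$.** Suppose an element of $V$ has $d\mu=2(cs-b)=0$. Then $\tilde Lv=0$, so $v=0$ modulo translation. Next $dI=0$ gives $b=0$, and then $s=0$. Thus $d\mu$ is injective on $V$, and $V$ is spanned by $(\eta_\mu,B_\mu,c_\mu)$.

By Theorem 1, $m_g=2$ if $c_\mu\ne0$ and $m_g=3$ otherwise. Also $m_a=4$ if and only if $\mathcal P_\mu\ne0$. If $\eta$ is even and $\mathcal P_\mu=0$, then $m_a\ge6$.

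By (6), $M=0$ along the curve, so $N=-2\pi(h-h_0)$ and
$$\mathcal P_\mu=Nc_\mu-2\pi c\,h_\mu.\tag{10}$$
This proves (i), and with it the theorem and corollary of [1].

**The additional case (ii).** By (10), it suffices to show that $c_\mu$ and $h_\mu$ cannot both vanish. If they do, then $v=\eta_\mu$ has mean zero and $B_\mu=-\tfrac12$. So (2) gives
$$Lv=-K\eta,\qquad 2\langle v,\dot S\rangle+\kappa=-2\pi .$$
Since $L$ is symmetric, $\langle v,\dot S\rangle=\langle K\eta,\partial_h\eta\rangle$. On the other hand, integrating $L\,\partial_h\eta+\dot S=0$ gives
$$2\langle K\eta,\partial_h\eta\rangle+\kappa=-2\pi\,\overline{\partial_h\eta}.$$
Hence $\overline{\partial_h\eta}=1$, contrary to (H2). ∎

**Remark (energy).** With the normalization of [1], the energy is $\mathcal H=c^2N+\langle\eta^2,1+K\eta\rangle$. The action $\Lambda=c\mathcal P-\frac12\mathcal H-BM$ has differential
$$d\Lambda=\langle S,v\rangle+I\bar v-Mb+\mathcal Ps.$$
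Along the curve $S$, $I$ and $M$ vanish, so $\Lambda_\mu=\mathcal Pc_\mu$, which says that $\mathcal H_\mu=2c\,\mathcal P_\mu$. Thus $m_a>4$ exactly at the critical points of the energy.

## Appendix. Proofs of the standard facts

### Proof of Fact A

Let $\hat X$ be the space of $X$-valued Laurent polynomials in $\lambda$, modulo polynomials. Its elements are the principal parts $x_1\lambda^{-k}+\dots+x_k\lambda^{-1}$. Multiplication by $F(\lambda):X\to Y$ defines a map $\hat F:\hat X\to\hat Y$, and the algebraic multiplicity is
$$m(F)=\dim\ker\hat F.$$
This is the usual count. For $F=T_0-\lambda T_1$, a principal part lies in the kernel exactly when $T_0x_1=0$ and $T_0x_{j+1}=T_1x_j$. Filtering by the order $k$ of the pole, the $k$-th quotient has dimension equal to the number of Jordan blocks of size at least $k$.

Rule (1) follows by looking at the leading coefficient. For the other two rules we use the following claim.

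*If $m(F)<\infty$, then $\hat F$ is onto.* On poles of order at most $k$, the map $\hat F$ is block triangular with diagonal entries $F(0)$. It therefore has index zero there, and its range has codimension at most $m(F)$. Since this holds for every $k$, the space $\hat Y/\hat F\hat X$ is finite-dimensional. Multiplication by $\lambda$ on this space is both onto and nilpotent, so the space is zero.

(2) If $m(F_2)=\infty$, both sides are infinite. Otherwise $\hat F_2$ is onto, so
$$\dim\ker\hat F_1\hat F_2=\dim\ker\hat F_1+\dim\ker\hat F_2.$$

(3) Assume $m(F)<\infty$. Split $\hat X=\hat X_+\oplus\hat X_-$ according to $\rho x(-\lambda)=\pm x(\lambda)$, and split $\hat Y$ likewise. Then $\hat F=\hat F_+\oplus\hat F_-$.

Multiplication by $\lambda$ commutes with $\hat F$ and maps $\hat X_+$ onto $\hat X_-$. Its kernel is $\lambda^{-1}X^-$, where $X^-=\ker(\rho+1)$. The same holds for $Y$. By additivity of the index in short exact sequences,
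$$\operatorname{ind}\hat F_+=\operatorname{ind}\hat F_-+\operatorname{ind}\big(F(0):X^-\to Y^-\big)=\operatorname{ind}\hat F_- .$$
Both $\hat F_\pm$ are onto, so their kernels have equal dimension. Hence $m(F)$ is even. ∎

### Proof of Fact B

We use the standard Riemann–Hilbert argument for Babenko's equation; compare [3, 5]. Let $f$ be smooth and real with mean zero and Fourier coefficients $f_n$. Then $Cf+if$ is the value at $\zeta=u$ of
$$\sum_{n\ne0}\frac{f_n\,e^{in(\zeta+ih)}}{i\sinh nh}.$$
This function is periodic, holomorphic in $-h<\operatorname{Im}\zeta<0$, continuous on the closed strip, and real on the lower edge.

Equation $S=0$ can be written as $a(1+K\eta)=\mu-C(a\eta')$, and $a\eta'$ has mean zero. Hence both
$$1+K\eta+i\eta'\qquad\text{and}\qquad a(1+K\eta-i\eta')=\mu-(C+i)(a\eta')$$
have extensions of this kind. Neither is identically zero, since their means are $1$ and $\mu$.

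The product of the two extensions is therefore a nonzero periodic holomorphic function. It is real on both edges, so it is constant by the maximum principle. Thus $a\,[(1+K\eta)^2+\eta'^2]$ is a nonzero constant, and $a$ has no zeros.

Finally,
$$Lv=aKv-(1+K\eta)v-\big(K(\eta v)-\eta Kv\big).$$
The commutator in the last bracket has Fourier matrix $(k_n-k_j)\eta_{n-j}$, where $k_n$ is the symbol of $K$. It is bounded on $L^2$, because $|k_n-k_j|\le\text{const}\,|n-j|$ and $\eta$ is smooth. The operator $G-K$ is also bounded on $L^2$, and the remaining terms of $T_0$ have finite rank. Compactness of the embedding $H^1\subset L^2$ completes the proof. ∎
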